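\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\op}{\texttt{(}}
\newcommand{\cp}{\texttt{)}}
\newcommand{\ob}{\texttt{[}}
\newcommand{\cb}{\texttt{]}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\mate}{\mathsf{mate}}
\newcommand{\vertex}{\mathsf{vertex}}
\newcommand{\degree}{\mathsf{degree}}
\newcommand{\neighbour}{\mathsf{neighbour}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\fwd}{\mathsf{fwd}}
\newcommand{\bwd}{\mathsf{bwd}}

\title{Planar Embeddings at Tutte's Bound:\\
A Tight Trade-off between Redundancy and Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected planar embedding with $m$ edges needs about
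$m\log 12\approx 3.58m$ bits. Ferres et al.\ made Tur\'an's encoding navigable
in $4m+o(m)$ bits, with superconstant time for degree and adjacency queries.
Structures based on separators answer these queries in constant time in
$m\log 12+o(m)$ bits. We show that Tur\'an's sequence, taken with respect to a
depth-first or a breadth-first tree, can be stored in
$m\log 12+O(m/(\frac{\log m}{t})^t)$ bits so that navigation, degree and
adjacency queries take $O(t)$ worst-case time. In particular, constant time is
compatible with redundancy $O(m/\log^c m)$ for every constant $c$. The
structure is built deterministically in linear time. We also prove a matching
cell-probe lower bound. When identifiers follow the traversal of the
breadth-first tree, $t$ probes force redundancy $m/(\log m)^{O(t)}$.
\end{abstract}

\section{Introduction}

A representation of planar embeddings is judged by how close it comes to the
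information-theoretic minimum and by how quickly it answers queries. The
minimum has been known since Tutte \cite{Tut63}: it is $m\log 12-O(\log m)$
bits for $m$ edges. The space used beyond it is called \emph{redundancy}. For
bitvectors, the relation between redundancy and query time is well understood
\cite{Pat08,PV10}. In this paper we study that relation for planar embeddings.

Our starting point is the main theorem of Ferres, Fuentes-Sep\'ulveda, Gagie,
He and Navarro \cite{FFGHN}. It uses $4m+o(m)$ bits, moves around vertices and
faces in constant time per edge, computes degrees in any time in $\omega(1)$,
and tests adjacency in any time in $\omega(\log m)$. Edges and vertices are
identified by their order in the traversal of a spanning tree. The smallest
navigable structure we know of is that of Blelloch and Farzan \cite{BF10},
with $m\log 12+o(m)$ bits and constant query time. We make three contributions.

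\begin{enumerate}
\item For $1\le t\le\delta\log m$, where $\delta>0$ is a constant, we support
all the queries of Ferres et al.\ in $O(t)$ time within
\[
  m\log 12+O\!\left(\frac{m}{(\log m/t)^t}\right)
\]
bits (Theorem~\ref{thm:upper}). This gives redundancy $O(m/\log^c m)$ in
constant time, for any constant $c$, and redundancy $m^{1-\Omega(1)}$ in
logarithmic time. Identifiers follow the depth-first or the breadth-first
tree, whichever is preferred. Self-loops and multi-edges are allowed.

\item With the depth-first tree, the same bounds hold for testing whether a
vertex lies on a face, whether two faces share an edge or a vertex, and whether
two vertices share a face. The structure of \cite{FNS23} needs
$\omega(\sqrt m)$ time for the last two tests within $4m+o(m)$ bits.

\item With the breadth-first tree, every structure that answers queries with
$t$ probes has redundancy at least $m/(\log m)^{O(t)}$, so our trade-off is
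tight for $t\le(\log m)^{1-\Omega(1)}$. For a wide class of other trees,
including the depth-first tree, constant time still forces redundancy
$m/\log^{O(1)}m$ (Theorem~\ref{thm:lower}).
\end{enumerate}

The lower bounds concern identifiers given by a traversal, as in \cite{FFGHN}.
We do not prove them for structures that may name edges and vertices
arbitrarily.

Tur\'an's encoding \cite{Tur84} is longer than necessary because it describes a
spanning tree as well as the embedding. If the tree is chosen canonically, only
about $12^m$ sequences occur. For the two trees we use, these sequences are
characterized by a condition on matched pairs of symbols. We cut the sequence
recursively into pieces, each consisting of two substrings, so that a piece of
length $\ell$ interacts with the rest through only $O(\log\ell)$ bits. Pieces
with the same interaction are interchangeable, which lets us encode them with
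almost no loss. The same conditions on matched pairs reduce adjacency to a
constant number of range queries.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim}
fixes notation. Section~\ref{sec:trees} characterizes the two spanning trees.
Section~\ref{sec:structure} presents the data structure,
Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:future}
lists what remains open.

\section{Related work}\label{sec:related}

Jacobson \cite{Jac89} and Munro and Raman \cite{MR01} gave navigable
representations of planar graphs in $O(m)$ bits. Keeler and Westbrook
\cite{KW95} reached $m\log 12+O(1)$ bits, without queries, for embeddings that
have no self-loops or no vertices of degree one. Chiang, Lin and Lu
\cite{CLL05} obtained constant-time degree and adjacency queries from orderly
spanning trees, which some embeddings do not have. Ferres et al.\ \cite{FFGHN}
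asked for a simpler arrangement of the parentheses with the same power, and
either of our two trees provides one. Fuentes-Sep\'ulveda, Navarro and Seco
\cite{FNS23} reduced the adjacency time of \cite{FFGHN} to any time in
$\omega(1)$ and added queries on faces. All their queries take constant time if
$O(m)$ bits are allowed.

The optimal leading term was reached by Castelli Aleardi, Devillers and
Schaeffer \cite{CDS08} for triangulations and 3-connected maps, and by Blelloch
and Farzan \cite{BF10} for general maps. Later work added operations to the
separator-based representation, such as contractions \cite{KM23} and graph
searches \cite{EKM25,Mei26}. That representation cuts the graph into pieces of
at most logarithmic size and pays separately for their boundaries. A piece of
size $k$ may have $\Theta(\sqrt k)$ boundary vertices, so this accounting gives
no redundancy bound below $m/\sqrt{\log m}$.

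P\u{a}tra\c{s}cu \cite{Pat08} introduced \emph{spillover} representations and
used them to obtain redundancy roughly $n/(\log n/t)^t$ for rank and select on
$n$ bits. Navarro and Sadakane \cite{NS14} carried this over to ordinal trees.
Section~\ref{sec:encode} uses P\u{a}tra\c{s}cu's method. His theorem on arrays
does not apply directly, because the constraints on our sequences link distant
positions. We therefore apply the method to tree clusters of the kind used in
top trees \cite{AHLT05}.

P\u{a}tra\c{s}cu and Viola \cite{PV10} proved that rank and select need
redundancy $n/w^{O(t)}$ with $t$ probes to $w$-bit cells, and Viola
\cite{Vio09} gave a non-adaptive bound for matching parentheses.
Section~\ref{sec:lower} follows the strategy of \cite{PV10}. A black-box
reduction is not available, since the bits that make our queries hard share
their cells with the rest of the embedding.

The two characterizations in Section~\ref{sec:trees} are not new. The
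depth-first one is Lehman's code \cite{WL72}. The breadth-first one is, up to
duality, the charge condition on the blossom trees of Bouttier, Di Francesco
and Guitter \cite{BDG02}. We include their short proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maps and Tur\'an's sequence}

A \emph{map} is an embedding of a connected planar multigraph with a
distinguished corner of the outer face, whose vertex is the \emph{root}. Let
$N(n,m)$ be the number of maps with $n$ vertices and $m$ edges, and let $N(m)$
be the number with $m$ edges. Tutte \cite{Tut63} proved that
\[
 N(m)=\frac{2\cdot 3^m\,(2m)!}{m!\,(m+2)!},\qquad\text{so}\qquad
 N(m)\le 12^m\quad\text{and}\quad N(m)=\Theta(12^m m^{-5/2}).
\]

Given a spanning tree $T$, start at the distinguished corner and repeatedly
process the next edge counter-clockwise around the current vertex. If the edge
is in $T$, follow it, writing $\op$ the first time and $\cp$ the second.
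Otherwise step across it, writing $\ob$ the first time and $\cb$ the second.
The result is Tur\'an's sequence $S[1..2m]$. Its parentheses are balanced and
describe $T$. Its brackets are balanced and describe the complementary spanning
tree of the dual \cite[Lemma~1]{FFGHN}. Every shuffle of a balanced parenthesis
string with a balanced bracket string comes from exactly one pair consisting of
a map and a spanning tree \cite{Mul67,Ber07}.

For a string $X$ and $0\le i\le|X|$, let $P_X(i)$ be the number of opening minus
closing parentheses in $X[1..i]$, and let $Q_X(i)$ be the same for brackets. We
put $P(X)=P_X(|X|)$ and $Q(X)=Q_X(|X|)$, and we drop the subscript when $X=S$.

\emph{Corner} $i$ is the one reached after $i$ steps, and corners $0$ and $2m$
coincide. Corners $i\le j$ belong to the same vertex exactly when
$P(i)=P(j)=\min_{[i,j]}P$, and this value is the depth of the vertex in $T$. The
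same holds for faces and $Q$. For a vertex or face $v$, let $I_v=[a_v,b_v]$ be
the interval from its first corner to its last. For a vertex, $I_v$ consists of
the corners of $v$ and of its descendants. If $v$ is not the root, its
parentheses are $S[a_v]$ and $S[b_v+1]$.

As in \cite{FFGHN}, the two ends of each edge, called \emph{darts}, are
identified by their positions in $S$, and vertices by their preorder ranks in
$T$. Faces are numbered in the order of their first corners. The basic queries
are the following:
\begin{itemize}
\item $\first(v)$ and $\last(v)$, the first and last darts at $v$;
\item $\nxt(i)$ and $\prev(i)$, the darts that follow and precede $i$ around
its vertex;
\item $\mate(i)$, the other dart of the same edge;
\item $\vertex(i)$, the vertex of dart $i$.
\end{itemize}
Degrees of vertices and faces are counted with multiplicity.

To \emph{reverse} a string is to read it backwards while exchanging opening and
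closing symbols. To \emph{swap} it is to exchange parentheses and brackets. Its
\emph{mirror} is obtained by doing both. The mirror of $S$ describes the dual
map, up to orientation.

\subsection{Computation model}

Logarithms are binary. The upper bounds hold on a word RAM with
$\Theta(\log m)$-bit words and the usual arithmetic operations, and all lookup
tables are charged to the space. The lower bounds hold in the cell-probe model
with cells of $w\ge\log m$ bits and deterministic, adaptive queries.

\section{Two canonical spanning trees}\label{sec:trees}

We consider two conditions on Tur\'an's sequence.
\begin{description}
\item[(DFS)] Every matched pair of parentheses $\op X\cp$ has $\min Q_X=0$.
\item[(BFS)] Every matched pair of brackets $\ob X\cb$ has $P(X)\in\{0,-1\}$.
\end{description}
For example, there are ten sequences of length four, and each condition excludes
only $\ob\op\cb\cp$. This leaves $N(2)=9$.

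\begin{lemma}\label{lem:trees}
For each of the two conditions, every map has exactly one spanning tree whose
sequence satisfies it, and this tree can be found in $O(m)$ time. Under (DFS),
every bracket closes at the vertex where it opened or at an ancestor of it.
Moreover, (DFS) is preserved by mirroring.
\end{lemma}

\begin{proof}
(DFS) says that no two matched pairs are interleaved as
$\ob\cdots\op\cdots\cb\cdots\cp$, and this pattern is its own mirror. The pattern
occurs exactly when some non-tree edge, on being processed for the first time,
leads to a vertex that has not been visited. So (DFS) holds exactly when the
traversal puts a new edge in $T$ if and only if it leads to an unvisited vertex.
This rule determines $T$, and it is a depth-first search. The vertex where a
bracket closes was visited before the bracket opened and has not yet been left
for good. It is therefore the opening vertex or one of its ancestors.

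(BFS) says that each non-tree edge is first processed at an end whose depth is
equal to, or one more than, that of the other end. Then no edge changes the
depth by more than one, so depths are distances from the root. Suppose they
are. A non-tree edge from $y$ at depth $d$ to $x$ at depth $d+1$ is first
processed at $x$ exactly when its dart at $y$ comes after the tree dart that
enters $x$. So (BFS) holds exactly when the parent edge of every vertex is given
by the first dart that enters it from the previous level. The order of the darts
at depth $d$ depends only on the part of $T$ up to that depth. Hence $T$ exists,
is unique, and is built level by level by a breadth-first search.
\end{proof}

Under (DFS) we store $W=S$, and under (BFS) we store the mirror $W$ of $S$. In
both cases the constraint on $W$ concerns matched parentheses $\op X\cp$: it is
$\min Q_X=0$ in the first case and $Q(X)\in\{0,1\}$ in the second. Fix one of
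the two cases. Call a string \emph{legal} if its parentheses are balanced and
all its matched parentheses satisfy the constraint. By Lemma~\ref{lem:trees},
maps correspond bijectively to the legal strings whose brackets are also
balanced.

\section{Data structure}\label{sec:structure}

Let $\rho=(\log m)/t\ge1/\delta$, and let $s$ be the least power of two that is
at least $\rho^t\log^2m$. Since $\log\log m=\log t+\log\rho$, we have
$\log s=O(t\log\rho)$. Thus $(\log m)/\log s=\Omega(\rho/\log\rho)$, which
exceeds any given constant if $\delta$ is small enough.

\subsection{Summaries}

Call a position $i\in[0,|X|]$ \emph{low} if it minimizes $P_X$. Let
$\sigma_0(X)$ record the following.
\begin{enumerate}
\item[(a)] The number of occurrences of each symbol.
\item[(b)] The minima of $P_X$, $Q_X$ and $P_X+Q_X$, the number of low
positions, and the first position that minimizes $Q_X$.
\item[(c)] The first low $i$ with $Q_X(i)\le Q_X(j)$ for all $j>i$, and the
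first low $i<|X|$ with $Q_X(i)<Q_X(j)$ for all $j>i$. We call these the
\emph{weak} and the \emph{strict} position. We record whether they exist, and
their values of $Q_X$.
\item[(d)] The value $\infty$ if some $\ob$ that immediately follows a low
position is closed within $X$. Otherwise, the largest $Q_X(i)$ over the low
positions $i$ followed by $\ob$, or $-\infty$ if there is none.
\end{enumerate}

We can compute $\sigma_0(XY)$ from $\sigma_0(X)$ and $\sigma_0(Y)$ in constant
time. This is clear for (a) and (b). A factor contributes to (c) and (d) only if
it attains the minimum of $P_{XY}$. Let $z=Q(X)+\min Q_Y$. A weak candidate $i$
of $X$ remains a candidate when $Q_X(i)\le z$, and a strict one when
$Q_X(i)<z$. Since $Q_X$ is nondecreasing along the candidates, if the first one
fails then all do, and we use the candidate of $Y$. In (d), the value of $X$
becomes $\infty$ if it is at least $z$, the value of $Y$ is shifted by $Q(X)$,
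and we take the maximum.

The \emph{summary} $\sigma(X)$ lists $\sigma_0$ for $X$, its reverse, its swap
and its mirror. It has $O(\log(|X|+2))$ bits and also composes in constant time.

\subsection{Cutting the sequence}

A \emph{context} is a pair of strings $(L,R)$, called its \emph{sides}, such
that the parentheses of $LR$ are balanced. Two contexts $(L,R)$ and $(L',R')$
have the same \emph{type} if $\sigma(L)=\sigma(L')$, $\sigma(R)=\sigma(R')$,
and, for every string $F$ with balanced parentheses, $LFR$ is legal if and only
if $L'FR'$ is.

\begin{lemma}\label{lem:types}
The legality of $LFR$ depends on $F$ only through $Q(F)$, $\min Q_F$ and the
legality of $F$. Contexts with sides of length at most $s$ have $s^{O(1)}$
types, and equality of their types can be tested in $s^{O(1)}$ time.
\end{lemma}

\begin{proof}
A matched pair of $LFR$ lies in $F$, lies in one side, or encloses a string
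$L''FR''$, where $L''$ is a suffix of $L$ and $R''$ is a prefix of $R$. In the
last case the constraint is either $Q(L'')+Q(F)+Q(R'')\in\{0,1\}$ or
\[
 \min Q_{L''}\ge0,\qquad Q(L'')+\min Q_F\ge0,\qquad
 Q(L'')+Q(F)+\min Q_{R''}\ge0 .
\]
So the strings $F$ that make $LFR$ legal are either none, or the legal ones with
$a\le Q(F)\le a'$ and $\min Q_F\ge b$. Each threshold is infinite or has
absolute value $O(s)$. To compare two contexts it therefore suffices to try
$F=\cb^{\,i}\ob^{\,j}$ for $i,j=O(s)$.
\end{proof}

We \emph{split} a context that has a side of length at least two as follows.
Suppose $|L|\ge|R|$. (Otherwise reverse both sides, exchange them, split, and
undo the symmetry.) Let $c=\lfloor|L|/2\rfloor$ and let $h$ be the minimum of
$P_L$ on $[c,|L|]$. Let $i\le c$ be the last and $j\ge c$ the first position
with $P_L$ equal to $h$. Cutting at $i$, $c$ and $j$ gives $L=L_1X_1X_2L_2$.
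Write $R=R_2R_1$, where $R_2$ is the shortest prefix that balances the
parentheses of $L_2$. The three \emph{parts} are the contexts
\[
 (L_1,R_1),\qquad (X_1,X_2),\qquad (L_2,R_2).
\]

A split cuts the longer side at its midpoint. Hence, if both sides have length
at most $2^k$, then after two rounds of splitting all sides have length at most
$2^{k-1}$. Let the \emph{weight} $\mu$ of a context be $|L|+|R|$ minus its
number of nonempty sides. The contexts of weight zero are those we do not split,
and each of them is determined by its type. A split increases the number of
nonempty sides, so the weights of the parts add up to at most $\mu-1$.

\begin{lemma}\label{lem:product}
Replace the parts of a context by arbitrary contexts of the same types. The
reassembled context has the same type as the original, and splitting it returns
the replacements.
\end{lemma}

\begin{proof}
The summaries of the sides are unchanged because summaries compose. Now consider
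$LFR=L_1(X_1X_2)(L_2FR_2)R_1$. Replacing $(L_1,R_1)$ preserves legality by the
definition of type. Replacing either of the other parts changes a factor with
balanced parentheses, namely $X_1X_2$ or $L_2FR_2$, without changing its
legality, its value of $Q$ or its minimum of $Q$. By Lemma~\ref{lem:types} this
also preserves legality.

Among the decompositions of this shape into three contexts, the split is
characterized by the following properties: $|L_1X_1|=\lfloor|L|/2\rfloor$; the
function $P_{X_1}$ is minimal only at its start; and $P_{X_2}$ and $P_{R_2}$ are
minimal only at their ends. All of them can be read from the summaries.
\end{proof}

Starting from $(W,\varepsilon)$, where $\varepsilon$ is the empty string, we
split until all sides have length at most $s$. The resulting contexts are the
\emph{blocks}. Their nonempty sides, the \emph{segments}, partition $W$.

There are $O(m/s)$ blocks. To see this, consider the contexts of the recursion
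whose longer side has length in $(2^{k-1},2^k]$. The topmost ones are disjoint,
so there are $O(m/2^k)$ of them, and each has at most three descendants in the
same range. Now sum over $2^k>s$.

Let $N_\tau$ be the number of contexts of type $\tau$. By
Lemma~\ref{lem:product}, replacing the blocks by any contexts of the same types
gives a legal string with the same summary as $W$. This string therefore
describes a map with $n$ vertices and $m$ edges. Different replacements give
different strings, so
\begin{equation}\label{eq:blocks}
 \sum_{\text{blocks}}\log N_\tau\ \le\ \log N(n,m).
\end{equation}

\subsection{Encoding the blocks}\label{sec:encode}

Let $d$ be the largest even integer with $3^d\log s\le\gamma\log m$, for a small
constant $\gamma$. For small $\delta$ we have $d\ge2$ and $d=\Omega(\log\rho)$.
The \emph{configuration} of a context of positive weight is the tree produced by
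$d$ rounds of splitting, with each node labelled by its type. We choose $\gamma$
so that a configuration fits in $\frac1{10}\log m$ bits. If we repeatedly pass
from a context to a leaf of its configuration, we get from a block to weight
zero in $O(1+(\log s)/d)=O(t)$ steps.

Let $\mathcal X_\tau$ be the set of configurations of type $\tau$, and let
$\tau_1,\tau_2,\dots$ denote the types of the leaves of $x\in\mathcal X_\tau$.
By Lemma~\ref{lem:product},
\begin{equation}\label{eq:product}
 N_\tau=\sum_{x\in\mathcal X_\tau}\ \prod_i N_{\tau_i}.
\end{equation}
We list all types and configurations by increasing weight, keeping one
representative of each type and reassembling and testing representatives. Every
table below is indexed by at most one configuration, or a number of comparable
length, and by $O(1)$ arguments of $O(\log s)$ bits. For small $\delta$, the
tables take $O(\sqrt m)$ bits and $o(m)$ construction time in total.

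\begin{lemma}\label{lem:code}
A context of type $\tau$ with sides of length at most $s$ can be encoded in
$\log N_\tau+O(1)$ bits. Given its type, each step from a context to its
configuration and to a chosen leaf of that configuration takes constant time.
\end{lemma}

\begin{proof}
We encode each context of type $\tau$ as an integer smaller than a
\emph{capacity} $Z_\tau=K_\tau2^{M_\tau}$, where $K_\tau\le2s$. For weight zero
let $K_\tau=1$ and $M_\tau=0$. Otherwise define, for $x\in\mathcal X_\tau$,
\[
 K_x=\prod_iK_{\tau_i}\le m,\qquad M_x=\sum_iM_{\tau_i},\qquad
 Z_x=K_x2^{M_x},
\]
and let
\[
 Y=\sum_xZ_x,\qquad
 g=\max\Bigl(0,\Bigl\lfloor\log\frac{Y}{s|\mathcal X_\tau|}\Bigr\rfloor\Bigr).
\]
Round each $Z_x$ up to a multiple of $2^g$, and lay out intervals of these
lengths consecutively. Let $o_x$ be the start of the interval of $x$. The total
length $Y'$ is at most $(1+1/s)Y$. Put
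$M_\tau=\max(0,\lfloor\log(Y'/s)\rfloor)$ and
$K_\tau=\lceil Y'/2^{M_\tau}\rceil$. Then
\[
 K_\tau\le2s,\qquad Y'\le Z_\tau\le(1+1/s)^2Y,\qquad
 Z_\tau/2^g\le8s|\mathcal X_\tau|\le m .
\]
By \eqref{eq:product} and induction on the weight $\mu\le2s$, we get
$Z_\tau\le(1+1/s)^{2\mu}N_\tau\le e^4N_\tau$.

Suppose a context has configuration $x$ and its leaves have codes
$k_i2^{M_{\tau_i}}+y_i$, with $y_i<2^{M_{\tau_i}}$. Let $k<K_x$ have the $k_i$ as
its mixed-radix digits, and let $y^*$ be the concatenation of the bit strings
$y_i$. The code of the context is
\[
 y=o_x+k2^{M_x}+y^*.
\]

For decoding, a \emph{handle} to an integer $y<Z$ consists of a number $\beta$
with $Z\le m2^\beta$, the address of the low $\beta$ bits of $y$ in memory, and
the value $\lfloor y/2^\beta\rfloor$. A stored code gives a handle directly. We
can lower $\beta$ to any $\beta'$ with $Z\le m2^{\beta'}$ in constant time,
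because only $O(\log m)$ bits from position $\beta'$ upwards can be nonzero.

Given a handle to $y<Z_\tau$, lower $\beta$ to $\min(\beta,g)$ and look up $x$
and $o_x/2^g$ from $\lfloor y/2^g\rfloor$. Subtracting $o_x$ leaves the bits in
memory unchanged, so we obtain a handle to $y-o_x<Z_x$. Lower $\beta$ to
$\min(\beta,M_x)$, which is allowed since $K_x\le m$. We now know $k$, and hence
each $k_i$. Let $\beta_i$ be the number of bits of $y_i$ that lie below position
$\beta$. These bits are contiguous in memory, and we already hold the others.
Finally,
\[
 Z_{\tau_i}/2^{\beta_i}\le K_x2^{M_x-\beta}=Z_x/2^\beta\le m,
\]
so we have a handle to the code of leaf $i$.
\end{proof}

Let $\fwd_P(i)$ and $\bwd_P(i)$ be the nearest positions to the right and to the
left of $i$ at which $P$ is smaller than $P(i)$. They are $2m+1$ and $-1$ when no
such position exists. Define $\fwd_Q$ and $\bwd_Q$ in the same way.

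\begin{lemma}\label{lem:ops}
We can store $S$ in $\log N(n,m)+O(m/\rho^t)$ bits and support the following in
$O(t)$ time: computing the summary of any substring, selecting the $k$th
occurrence of a symbol, and the four searches $\fwd$ and $\bwd$. The
construction takes $O(m)$ time.
\end{lemma}

\begin{proof}
This set of operations is invariant under mirroring, so we may work with $W$. By
\eqref{eq:blocks} and Lemma~\ref{lem:code}, the codes of the blocks take
$\log N(n,m)+O(m/s)$ bits.

\emph{Within a segment.} Each side of a context is a concatenation of sides of
the leaves of its configuration. Tables give the summary of any run of these.
They also tell which of them contains a given position, a given occurrence of a
symbol, or the next or previous point at a given relative level of $P$ or $Q$. A
summary then needs at most two descents, and a selection needs one. For a search
we descend to the starting position, keeping the handles on the way. We climb
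until the remainder of the current side contains the target level, and then
descend again. Each operation takes $O(t)$ steps.

\emph{Across segments.} Let $J=O(m/s)$ be the number of segments. For each we
store its block's type and address, which side it is, its starting position, and
the symbol counts before it. For every $k$, we also store the summaries of the
runs from each segment to the nearest multiples of $2^k$ in the list of
segments. Any run of segments is a concatenation of at most two stored runs.

We need predecessor searches in ranges of size $O(s)$. For these we use B-trees
of degree $3^d$ whose nodes are searched by table lookup. They take $O(1)$ words
per key and $O(t)$ time. By cutting $[0,2m]$ into buckets of width $s$, we can
thus find the segment that contains a given position or a given occurrence of a
symbol. This settles summaries and selection.

Suppose that $\fwd_P$ has no answer in the current segment, and let $h_0$ be the
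minimum of $P$ on that segment. We need the first position after the segment at
some level $h$, where $h\ge h_0-1$ and $h$ is below the final level of the
segment. The segment containing this position is a monotone step function of
$h$, and we store its steps in a B-tree. If $h\ge h_0$, the position is that of
a closing parenthesis whose match lies in the current segment. The pairs of
segments joined by matched parentheses form a noncrossing graph, which has
$O(J)$ edges. So there are $O(J)$ steps overall. We finish with a search inside
the segment found. The other three searches are symmetric.

These additions take $O(J\log J)$ words, which is
$O((m/s)\log^2m)=O(m/\rho^t)$ bits. This bound also absorbs the tables.

\emph{Construction.} There are fewer than $2m$ splits. Each takes constant time
with standard range-minimum and excess searches on an uncompressed copy of $W$
\cite{NS14}. The types in the blocks are computed bottom-up by table lookup.
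Forming a code costs constant time per leaf, plus the cost of copying bits, since
adding $o_x$ affects only $O(\log m)$ bits. Each of the $O(t)=O(\log m)$ levels
copies $O(m)$ bits, a word at a time. The structures across segments take
$O(m+J\log J)=O(m)$ time.
\end{proof}

\subsection{Implementing the basic queries}

Lemma~\ref{lem:ops} gives access to symbols, their ranks, and the values of $P$
and $Q$. For a vertex $v$, the corner $a_v$ is the position of the $(v-1)$th
opening parenthesis, or $0$ for the root, and $b_v=\fwd_P(a_v)-1$. The vertex
$v$ of corner $i$ has $a_v=\bwd_P(i)+1$. Faces are treated in the same way with
brackets and $Q$.

\paragraph{Query $\mate$}
If $S[i]=\op$ the answer is $\fwd_P(i)$, and if $S[i]=\cp$ it is
$\bwd_P(i-1)+1$. For brackets we use $Q$.

\paragraph{Queries $\nxt$ and $\prev$}
With indices taken cyclically, $\nxt(i)$ is $i+1$ if $S[i]$ is a bracket and
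$\mate(i)+1$ otherwise. Likewise, $\prev(i)$ is $i-1$ if $S[i-1]$ is a bracket
and $\mate(i-1)$ otherwise. Iterating $\nxt(\mate(\cdot))$ walks around a face.

\paragraph{Queries $\first$, $\last$ and $\vertex$}
We have $\first(v)=a_v+1$ and $\last(v)=\prev(\first(v))$. The answer to
$\vertex(i)$ is the vertex of corner $i-1$.

\subsection{More complex queries}

By the summary of an interval $[i,j]$ of corners we mean $\sigma(S[i+1..j])$. If
the interval lies in $I_u$ and ends at $b_u$, its low positions are exactly the
corners of $u$ that it contains.

\paragraph{Query $\degree$}
The degree of $v$ is the number of low positions of $I_v$, minus one for the
root. The degree of a face is obtained from the swapped summary.

\paragraph{Incidence of a vertex and a face}
On $I_v\cap I_f$ we have $P\ge P(a_v)$ and $Q\ge Q(a_f)$. So $v$ lies on $f$
exactly when this interval is nonempty and the minimum of $P+Q$ on it equals
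$P(a_v)+Q(a_f)$.

\paragraph{Query $\neighbour$}
We use an auxiliary operation $\exit(u,j)$, for $j\ge b_u$. Among the brackets
that open at $u$, are still open at corner $b_u$, and are closed by corner $j$,
it returns the one that closes last, if there is any.

To compute it, let $y$ be the first minimum of $Q$ on $[b_u,j]$. If $y=b_u$,
there is no such bracket. Otherwise let $p=\mate(y)$. The brackets open at $b_u$
and closed by $j$ are those open at $b_u$ whose opening position is at least
$p$. The first of them to open at $u$ is the last to close, and it immediately
follows the strict position of $[\max(a_u,p-1),b_u]$.

Under both conditions, a bracket that opens at $u$ and closes within $I_u$
closes at $u$. So item (d) of the summary of $I_u$ detects self-loops. Comparing
intervals and depths detects tree edges. It remains to find a non-tree edge $e$
between distinct vertices $u$ and $v$. In each case below we compute one
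candidate and check its ends.

Under (DFS), one of the vertices, say $v$, must be an ancestor of the other, and
$e$ opens at $u$. If $e$ exists, then $\exit(u,b_v)$ closes at an ancestor of
$u$, within $I_v$, and no earlier than $e$. When $e$ closes, the vertices
strictly between $u$ and $v$ have all been left. Hence the candidate closes at
$v$.

Under (BFS), a vertex adjacent to one of its proper ancestors is a child of that
ancestor. So we may assume that $I_u$ precedes $I_v$. Then $e$ opens at $u$, and
the depth of $v$ is equal to that of $u$ or is one less. If the depths are equal
and $e$ exists, then $\exit(u,b_v)$ closes within $I_v$ at a depth no greater
than that of $u$, and hence at $v$. If $v$ is shallower, we use the reverse of
$S$, in which $v$ precedes $u$ and a bracket closes at most one level deeper
than it opens. If $e$ exists, the candidate $\exit(v,b_u)$, computed in the
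reverse, closes within $I_u$ at a depth no greater than that of $u$, and hence
at $u$.

\paragraph{Two vertices on a common face}
Assume (DFS) and $a_v<a_u$. We compute two candidate faces and apply the
incidence test to each. Suppose some face has a corner $i$ at $u$ and a corner
$j$ at $v$. Then $j\notin I_u$.

If $j<a_u$, then $Q(a_u)\ge Q(i)$ because $a_u$ lies between two corners of the
face, while $Q(a_u)\le Q(i)$ by (DFS). So the face is that of corner $a_u$,
which is our first candidate.

If $j>b_u$, then $v$ is an ancestor of $u$. Let $y$ be the first minimum of $Q$
on $[b_u,b_v]$, let $f$ be the face of $y$, and let $i^*$ be the weak position of
$[\max(a_u,a_f),b_u]$. The face of $i^*$ is our second candidate. It touches
$u$, and we claim that it touches $v$.

We have $Q\ge Q(i)=Q(j)\ge Q(y)$ on $[i,j]$, and $Q\ge Q(y)$ on $[b_u,y]$. It
follows that $i\ge a_f$, so $i$ qualifies for the weak position. Hence
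$i^*\le i$, $Q(y)\le Q(i^*)\le Q(j)$, and $Q\ge Q(i^*)$ on $[i^*,j]$. Let $j^*$
be the first position from $j$ on with $Q(j^*)=Q(i^*)$. Either $j^*=j$ or
$j<j^*\le y$, and $j^*$ is on the face of $i^*$. Suppose $j^*$ were in $I_c$ for
a child $c$ of $v$. Then $j\le a_c-1<j^*$, and (DFS) would give
$Q(a_c-1)=Q(a_c)\le Q(j^*)$, contradicting the choice of $j^*$. So $j^*$ is a
corner of $v$.

\paragraph{Dual queries}
The mirror of $S$ also satisfies (DFS), and its vertices are the faces of $S$.
Running the last two algorithms on it tests whether two faces share an edge and
whether they share a vertex.

\medskip
Each query uses $O(1)$ operations of Lemma~\ref{lem:ops}. We have proved our
first main result.

\begin{theorem}\label{thm:upper}
There is a constant $\delta>0$ such that, for every integer
$1\le t\le\delta\log m$, a planar embedding of a connected multigraph with $n$
vertices and $m$ edges can be stored in
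\[
 \log N(n,m)+O\!\left(\frac{m}{(\log m/t)^t}\right)
 \ \le\ m\log12+O\!\left(\frac{m}{(\log m/t)^t}\right)
\]
bits, after $O(m)$ deterministic preprocessing time, with identifiers given by
either the depth-first or the breadth-first tree. The queries $\first$, $\last$,
$\nxt$, $\prev$, $\mate$, $\vertex$ and $\neighbour$, the degrees of vertices
and faces, and the incidence of a vertex and a face take $O(t)$ worst-case time.
With the depth-first tree, so do the tests for two vertices sharing a face and
for two faces sharing an edge or a vertex.
\end{theorem}

\section{Lower bound}\label{sec:lower}

A \emph{site} of $S$ is a substring $\op\cp$ or $\ob\cb$, and its position is
that of its first symbol. Sites are disjoint. They correspond to the non-root
vertices and the inner faces of degree one, so their number does not depend on
the spanning tree. To \emph{flip} a site is to exchange $\op\cp$ and $\ob\cb$.
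This does not change the set of site positions.

A rule that assigns a spanning tree to every map is \emph{stable} if the
resulting set of sequences is closed under flips. Informally, the rule ignores
the difference between a pendant edge and an empty loop. Both (DFS) and (BFS)
are stable. For a stable rule, the maps fall into \emph{classes} under flips,
and in a uniformly random member of a class the sites are independent fair bits.

Fix a stable rule and a structure of $\Lambda=m\log12+r$ bits that determines
the map and answers $\first(v)$ with at most $t\ge1$ probes. We assume nothing
about the other queries, and we take $m$ to be large.

\subsection{Typical sequences}

Let $\alpha=1/192$ and $\eta=1/200$. A site at position $p$ is \emph{dense} if,
for every $0\le q<p$, at least $\alpha(p-q)$ sites have their position in
$(q,p]$. This property depends only on the class. A vertex is \emph{hard} if its
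two parentheses form a dense site.

\begin{lemma}\label{lem:hard}
All but a fraction $o(1)$ of the maps have at least $\eta m$ hard vertices.
\end{lemma}

\begin{proof}
Let $k=\lfloor m/48\rfloor$, and let $A$ be the number of maps with at most $k$
sites. Take the (DFS) sequence of such a map and insert $\op\cp$ in $k$ distinct
gaps. The result is the (DFS) sequence of a map with $m+k$ edges and at most
$2k$ sites. The result and the set of inserted sites determine the original
sequence and the gaps. Hence $A\binom{2m}{k}\le12^{m+k}4^k$. Since
$\binom{2m}{k}\ge96^k$, we get $A\le12^m2^{-k}=o(N(m))$.

Now take the last site $p$ that is not dense, choose an interval $(q,p]$ that
witnesses this, and repeat among the positions up to $q$. The intervals are
disjoint and cover all the sites that are not dense. So there are at most
$2\alpha m=m/96$ of those, and almost every map has at least $m/96$ dense sites.
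Within a class, each dense site gives a hard vertex independently with
probability $1/2$. Hoeffding's inequality completes the proof.
\end{proof}

The next lemma is what makes the bound tight for the breadth-first tree.

\begin{lemma}\label{lem:clt}
Under (BFS), for all but a fraction $o(1)$ of the maps, every substring of $S$ of
length $\ell$ contains $\ell/4\pm O(\sqrt{\ell\log m})$ opening parentheses.
\end{lemma}

\begin{proof}
We count the symbols $\cb$ in the mirror $W$. Consider the following random
grammar with start symbol $\mathsf E$, where the probabilities are in the last
column.
\[
\begin{array}{lll}
\mathsf E&\to\ \varepsilon\ \mid\ \op\mathsf E\cp\mathsf E\ \mid\
 \mathsf U\mathsf F^+\cb\mathsf E\ \mid\ \cb\mathsf F^-\mathsf U\mathsf E
 &\quad\frac12,\frac16,\frac16,\frac16\\[3pt]
\mathsf F^+&\to\ \varepsilon\ \mid\ \op\mathsf E\cp\mathsf F^+\ \mid\
 \mathsf U\mathsf F^+\cb\mathsf F^+&\quad\frac23,\frac16,\frac16\\[3pt]
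\mathsf F^-&\to\ \varepsilon\ \mid\ \op\mathsf E\cp\mathsf F^-\ \mid\
 \cb\mathsf F^-\mathsf U\mathsf F^-&\quad\frac23,\frac16,\frac16\\[3pt]
\mathsf U&\to\ \ob\ \mid\ \op\mathsf F^-\mathsf U\mathsf E\cp
 &\quad\frac34,\frac14
\end{array}
\]
A legal string is a sequence of items, each a single bracket or a string
$\op X\cp$, and each item changes $Q$ by $-1$, $0$ or $1$. By the usual
decomposition at first returns, $\mathsf E$ derives all the sequences with total
zero. The symbols $\mathsf F^+$ and $\mathsf F^-$ derive those whose partial sums
are moreover nonnegative and nonpositive, respectively, and $\mathsf U$ derives
the items with total one.

Give $\mathsf E,\mathsf F^\pm,\mathsf U$ the values $2,\frac32,\frac43$, give
$\op$ and $\cb$ the value $\frac1{12}$, and give the other symbols the value $1$.
The probability of each production is the product of the values on its right
divided by the value on its left. Hence the string $W$ of every map has a
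derivation of probability $12^{-m}/2$.

We expand nonterminals from left to right. The current string consists of an
\emph{output} of terminals followed by a \emph{stack} that begins with a
nonterminal. In the stack, every terminal and every $\mathsf U$ is directly
followed by a nonterminal. So each step outputs at most one symbol. Each step
that does not use an $\varepsilon$-production outputs a symbol, or is followed
by a step that does. In particular, $W$ is derived in $O(m)$ steps.

Define two additive functions on strings by
\[
\begin{array}{c|ccccc}
 &\mathsf E&\mathsf F^\pm&\mathsf U&\cb&\op,\ \cp,\ \ob\\\hline
 \phi&2&1&1&0&0\\
 \psi&7/2&3/2&0&3&-1
\end{array}
\]
Expanding any nonterminal preserves the expectations of $\phi$ and $\psi$. Their
values on the current string are therefore martingales with bounded increments.
By Azuma's inequality and a union bound, the following holds with probability at
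least $1-m^{-3}$: in every stretch of $k$ steps among the first $O(m)$, both vary
by at most $\Delta_k=O(\sqrt{k\log m})$. The derivations that violate this
account for at most $2\cdot12^mm^{-3}=o(N(m))$ maps.

For any other map, take a stretch of $k$ steps that outputs a given substring of
length $\ell$. Consider the deepest nonterminal of the initial stack that is
expanded during the stretch, and call the part below it the \emph{base}. Just
before that expansion, $\phi$ exceeds its value on the base by at most $2$. So at
both ends of the stretch, the part of the stack above the base has
$\phi\le\Delta_k+2$, and hence has $O(\Delta_k)$ symbols. The base itself loses
at most one terminal. It follows that $|\psi|=O(\Delta_k)$ on the substring.

The stretch has $O(\ell)$ steps that are not $\varepsilon$-productions. Each of
the other steps removes a nonterminal that was created by one of these or was
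initially above the base. Thus $k=O(\ell+\Delta_k)$, which gives
$k=O(\ell+\log m)$. On the substring, $\psi$ is four times the number of symbols
$\cb$, minus $\ell$. This proves the claim for $\ell\ge\log m$, and it is trivial
for smaller $\ell$.
\end{proof}

Let $\mathcal G$ be the set of maps that satisfy the conclusion of
Lemma~\ref{lem:hard} and, under (BFS), that of Lemma~\ref{lem:clt}. Then
$|\mathcal G|\ge2^{\Lambda-r-O(\log m)}$.

For an integer $\ell\ge w$, let $\Gamma_\ell$ be the set of $v\in[1,m+1]$ with
$v\equiv1\pmod\ell$. For a vertex $v$, let $v'$ be the largest element of
$\Gamma_\ell$ that does not exceed $v$. We define a set of at most
$\lambda(\ell)$ integers that depends only on $\ell$ and $v-v'$, and we call $v$
\emph{predictable} if $\first(v)-\first(v')$ belongs to that set.
\begin{itemize}
\item For a general stable rule, the set is $[0,1600\ell)$ and
$\lambda(\ell)=1600\ell$. The function $\first$ is increasing, so at most
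$2m/(1600\ell)$ gaps between its values on $\Gamma_\ell$, including the final
gap up to $2m+1$, have length $1600\ell$ or more. Hence at most $\eta m/4$
vertices are not predictable.
\item Under (BFS), the substring $S[a_{v'}+1..a_v]$ has exactly $v-v'<\ell$
opening parentheses. For maps in $\mathcal G$, Lemma~\ref{lem:clt} shows that
its length is $4(v-v')\pm O(\sqrt{\ell\log m})$. So every vertex is predictable,
with $\lambda(\ell)=w\sqrt\ell$.
\end{itemize}

\subsection{The probes at one scale}

For each $v\in[1,m+1]$, we regard the algorithm for $\first(v)$ as a decision
tree of depth at most $t$. It can be run on any of the $2^\Lambda$ memory states,
valid or not. Let $\Phi_\ell$ be the set of cells probed by the queries in
$\Gamma_\ell$. The \emph{transcript} of $\Gamma_\ell$ is the sequence of contents
that they read. The memory states with a given transcript form a subcube, in
which the cells of $\Phi_\ell$ are fixed and all others are free.

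\begin{lemma}\label{lem:scale}
Let $w\le\ell_1\le\ell_2\le\ell_3\le\sqrt m$ be integers such that $\ell_1$
divides $\ell_3$ and
\[
 \ell_2\ge w\lambda(\ell_1)^2,\qquad \ell_3\ge tw\ell_2,\qquad r\le m/\ell_2 .
\]
Then, for at least three quarters of the maps in $\mathcal G$, at least
$\eta m/2$ of the queries $\first(v)$ probe a cell of
$\Phi_{\ell_1}\setminus\Phi_{\ell_3}$.
\end{lemma}

\begin{proof}
Suppose not, and write $\lambda=\lambda(\ell_1)$. Each map for which the claim
fails has at least $\eta m/4$ vertices that are hard, are predictable with
respect to $\ell_1$, and whose queries avoid
$\Phi_{\ell_1}\setminus\Phi_{\ell_3}$. Choose a set $H$ of
$k=\lceil\eta m/(4\ell_2)\rceil$ of them in one residue class modulo $\ell_2$.

There are $2^{O(m/\ell_2)}$ possibilities for $H$. There are also at most
$2^{tw|\Gamma_{\ell_3}|}=2^{O(m/\ell_2)}$ transcripts of $\Gamma_{\ell_3}$. So
some family $\mathcal A$ of these maps shares both $H$ and the transcript, and
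\begin{equation}\label{eq:large}
 |\mathcal A|\ge2^{\Lambda-O(m/\ell_2)}.
\end{equation}
Let $\Omega$ be the subcube of this transcript. For a vector $z$ of answers to
the queries in $H$, let $\pi(z)$ be the fraction of $\Omega$ on which they return
$z$. Fix $\theta>0$. We count separately the maps of $\mathcal A$ whose answers
have $\pi(z)>\theta$ and those whose answers have $\pi(z)\le\theta$.

\emph{Likely answers.} Fewer than $1/\theta$ vectors have $\pi(z)>\theta$. Fix
one. It prescribes the positions $p_1<\dots<p_k$ of the opening parentheses of
the vertices in $H$, and hence the exact number of opening parentheses in each
interval $(p_{i-1},p_i]$. This number is at least $\ell_2$. In a class containing
a map of $\mathcal A$ with answers $z$, each $p_i$ is a dense site, so each
interval contains at least $\alpha\ell_2$ site positions. Within the class, the
numbers of opening parentheses in the intervals are independent shifted
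binomials. Each takes its prescribed value with probability at most
$(\alpha\ell_2)^{-1/2}$. Since $N(m)\le2^\Lambda$, the likely answers account for
at most $2^\Lambda\theta^{-1}(\alpha\ell_2)^{-(k-1)/2}$ maps.

\emph{Unlikely answers.} As $\Gamma_{\ell_3}\subseteq\Gamma_{\ell_1}$, the
transcripts of $\Gamma_{\ell_1}$ partition $\Omega$ into subcubes. Fix one,
$\Omega'$, and let $D$ be the set of cells that are fixed in $\Omega'$ but not in
$\Omega$. By predictability, the maps of $\mathcal A$ stored in $\Omega'$ have at
most $\lambda^k$ different answer vectors. For each such vector $z$, consider the
event that the queries in $H$ avoid $D$ and return $z$. This event does not
depend on the contents of $D$. Its density in $\Omega'$ therefore equals its
density in $\Omega$, which is at most $\pi(z)$. Summing over $z$ and $\Omega'$,
the unlikely answers account for at most $2^\Lambda\lambda^k\theta$ maps.

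Choose $\theta$ so that the two bounds are equal. Then
\[
 |\mathcal A|\le2^{\Lambda+1}(\alpha\ell_2)^{1/4}
 \Bigl(\frac{\lambda^2}{\alpha\ell_2}\Bigr)^{k/4}
 \le2^{\Lambda+O(\log m)}(\alpha w)^{-k/4}.
\]
Here $k=\Theta(m/\ell_2)$, $m/\ell_2\ge\sqrt m$ and $w\ge\log m$. For large $m$
this contradicts \eqref{eq:large}.
\end{proof}

Applying the lemma at $\Theta(t)$ scales gives our second main result.

\begin{theorem}\label{thm:lower}
Suppose a structure stores every map with $m$ edges in $m\log12+r$ bits, in cells
of $w\ge\log m$ bits, and answers $\first(v)$ with at most $t\ge1$ probes.
\begin{enumerate}
\item If identifiers are given by the breadth-first tree, then
$r\ge m/w^{O(t)}-O(\log m)$.
\item If they are given by any stable rule, such as the depth-first tree, then
$r\ge m/w^{2^{O(t)}}-O(\log m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We always have $r\ge-O(\log m)$, so we may assume $t\le w$. Let
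$J=\lceil6t/\eta\rceil$. In the first case put $s_j=w^{5j+1}$, and in the second
put $s_j=w^{6^j}$. If $s_J>\sqrt m$, then $r\ge m/s_J^2-O(\log m)$ holds
trivially.

Otherwise, suppose that $r\le m/s_J$. For $0\le j<J$, Lemma~\ref{lem:scale}
applies with $\ell_1=s_j$ and $\ell_3=s_{j+1}$. We take $\ell_2=w^3s_j$ in the
first case and $\ell_2=s_j^4$ in the second. The sets
$\Phi_{s_j}\setminus\Phi_{s_{j+1}}$ are disjoint. For a uniformly random map in
$\mathcal G$, the queries $\first(v)$ therefore make at least
$J\cdot\frac34\cdot\frac{\eta m}2>t(m+1)$ probes in total, in expectation. This
is impossible, so $r>m/s_J$.
\end{proof}

\section{Conclusions and future work}\label{sec:future}

Fixing the spanning tree removes the excess from Tur\'an's encoding without
giving up navigation, and it makes constant-time adjacency queries possible. For
breadth-first identifiers, $w=\Theta(\log m)$ and
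$t\le(\log m)^{1-\Omega(1)}$, Theorems~\ref{thm:upper} and~\ref{thm:lower} show
that the least redundancy attainable with query time $\Theta(t)$ is
$m/(\log m)^{\Theta(t)}$. For depth-first identifiers, they show that constant
time allows a redundancy of $m/\log^cm$ for every constant $c$, but not
$m/\log^{\omega(1)}m$. The exact dependence on $t$ remains open in that case.

The main open question concerns structures that choose their identifiers freely.
Our upper bound applies to them, but our lower bound does not. Static
dictionaries reach polynomially small redundancy in constant time
\cite{HLYZZ25}, and we do not know whether planar embeddings can do the same.

Finally, Ferres et al.\ can start from any spanning tree, and they use this to
obtain a practical parallel construction. Our structure needs one of two specific
trees, our construction is sequential, and we have not implemented it. It would
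be interesting to reach the same space with linear work and polylogarithmic span.

\end{document}
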